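\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{r_{\mathrm{eff}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Eigenvectors of covariance matrices with arbitrary spectrum]{Estimating eigenvectors of covariance matrices: optimal bounds for an arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a covariance matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, and let $\tilde M$ be the sample covariance matrix of $n$ observations. We prove that the $p$-th eigenvector of $\tilde M$ estimates that of $M$ with an error of order
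\[
\min\{1,\theta_p\},\qquad \theta_p^2:=\frac1n\sum_{j\ne p}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2}.
\]
The upper and lower bounds hold together with probability $1-\epsilon$, for every spectrum, every dimension and every $p\le cn$. The constants depend only on $\epsilon$, a fourth-moment bound and a non-degeneracy constant. The matching bounds of Tran--Vu and Dinh--Le--Ho require the number of eigenvalues comparable to $\lambda_p$ to be bounded.

It follows that, for $p=o(n)$, the estimator is consistent exactly when $\theta_p\to0$. We show that first-order perturbation theory is accurate in this whole range. We also determine the order of the error for leading eigenspaces of bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The general problem}
Consider a centered random vector $X\in\mathbb R^d$ with covariance matrix $M=\sum_i\lambda_iu_iu_i^\top$, where $\lambda_1\ge\dots\ge\lambda_d\ge0$ and the $u_i$ are orthonormal. From independent copies $X_1,\dots,X_n$ one forms
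\[
\tilde M:=\frac1n\sum_{k=1}^nX_kX_k^\top,\qquad E:=\tilde M-M .
\]
Put $P_p:=u_pu_p^\top$ and $\Pi_p:=P_1+\dots+P_p$. A tilde marks the corresponding object for $\tilde M$, with ties broken by any measurable rule. We always assume $\lambda_p>0$. Tran and Vu \cite{TV} formulated two problems about these estimators.

\smallskip
\noindent{\bf Problem 1.} How large are $\|\tilde P_p-P_p\|$ and $\|\tilde\Pi_p-\Pi_p\|$, up to constant factors?

\noindent{\bf Problem 2.} Exactly when do these errors tend to zero in probability?
\smallskip

The case of fixed $d$ is classical \cite{And}. For spiked models with $d$ proportional to $n$, random matrix theory gives exact limits \cite{BaS,Paul}. For general $M$, perturbation theory gives upper bounds and expansions once $n$ is large enough in terms of the spectrum \cite{KL,JW,W1}.

The known two-sided bounds involve the effective rank $\re:=\tr M/\lambda_1$, the distance $\delta_{(p)}$ from $\lambda_p$ to the other eigenvalues, and
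\[
\kappa_p:=\lambda_1/\lambda_p,\qquad r:=\#\{j:|\lambda_j-\lambda_p|<\lambda_p/2\}.
\]
For sub-Gaussian data with $r,\kappa_p=O(1)$, Tran and Vu found the order of $\|\tilde P_p-P_p\|$ to be
\begin{equation}\label{old}
\min\Big\{1,\ \sqrt{\frac{\re}{n}}+\frac{\lambda_p}{\sqrt n\,\delta_{(p)}}\Big\}.
\end{equation}
Unless $\re$ is small, they need $n\ge C\re\lambda_p/\delta_{(p)}$, and they asked what happens for smaller $n$. Dinh, Le and Ho \cite{DLH} recently answered this question for $p=1$: the order is still \eqref{old}, with constants that depend on $r$. When $r$ is unbounded, \eqref{old} is in general not the right order; see Subsection \ref{sec:lead}.

\smallskip
\noindent{\bf Main results.} We solve both problems for eigenvectors, for all $p\le cn$, with no assumption on the spectrum. The parameters $r$ and $\kappa_p$ disappear, $n$ is not tied to the spectrum, and the upper bound needs only four moments. The lower bound holds with probability $1-\epsilon$, compared with $1/16$ in the finite-sample bounds of \cite{TV,DLH}. For eigenspaces we obtain the same conclusions when $\sum_{i\le p}\lambda_p/\lambda_i$ is bounded, and in particular when $p$ is bounded.

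\smallskip
\noindent{\bf The governing parameter.} Define
\[
\theta_p^2:=\frac1n\sum_{j\ne p}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2},
\]
with $\theta_p=\infty$ if $\lambda_p$ is a multiple eigenvalue. This is the mean squared error predicted by the Gaussian theory in fixed dimension \cite{And}. What we prove is that this prediction, capped at $1$, has the right order in all regimes.

\smallskip
\noindent{\bf Model for the random vector $X$.} We write $X=M^{1/2}Y$ with $\E YY^\top=I$, and use two hypotheses, with constants $K\ge1$ and $\nu>0$.
\begin{itemize}
\item[(A)] $\Var(Y^\top AY)\le K\|A\|_F^2$ for every real symmetric matrix $A$.
\item[(B)] $\E|(u_p^\top Y)(u_j^\top Y)|\ge\nu$ for every $j\ne p$.
\end{itemize}
Condition (A) holds when the coordinates of $Y$ are centered and $4$-wise independent with bounded fourth moments. This includes the model of \cite{TV}. Condition (B) is used only for lower bounds. It holds for Gaussian data, and in the model of \cite{TV} when the fourth moments stay away from $1$. These facts are checked in Appendix \ref{app}.

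\smallskip
\noindent{\bf Structure of the paper.} Subsection \ref{sec:lead} treats $p=1$. Sections \ref{sec:gen}--\ref{sec:cons} state the general results, and Section \ref{sec:rem} discusses related work and open questions. Section \ref{sec:strat} presents the main tool, a resolvent estimate. We deduce the upper bounds from it in Section \ref{sec:up} and the lower bounds in Section \ref{sec:low}. The estimate itself is proved in Section \ref{sec:res}.

\smallskip
\noindent{\bf Notation.} The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The symbol $\top$ is the transpose without conjugation, and $\mathbf i=\sqrt{-1}$. The letter $C$ denotes a universal constant that may change from line to line.

\subsection{Treatment of the leading eigenvector}\label{sec:lead}

\begin{theorem}\label{thm:lead}
Assume (A), and (B) with $p=1$. For each $\epsilon\in(0,1)$ there are $c_1,C_1,n_0>0$, depending only on $\epsilon,K,\nu$, such that for all $n\ge n_0$, with probability at least $1-\epsilon$,
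\[
c_1\min\{1,\theta_1\}\le\|\tilde u_1\tilde u_1^\top-u_1u_1^\top\|\le C_1\min\{1,\theta_1\}.
\]
\end{theorem}

For example, let $\lambda_j=1-\sqrt{(j-1)/d}$. Then $r$, $\re$ and $(\lambda_1/\delta_{(1)})^2$ all have order $d$, so \eqref{old} suggests an error of order $\sqrt{d/n}$. However, $n\theta_1^2\asymp d\log d$. Thus $\tilde u_1$ is consistent if and only if $n/(d\log d)\to\infty$.

\section{Results for a general index}\label{sec:gen}

Theorem \ref{thm:lead} is the case $p=1$ of our main theorem.

\begin{theorem}[Order of magnitude]\label{thm:main}
Assume (A) and (B). For each $\epsilon\in(0,1)$ there are $c_1,C_1>0$, depending only on $\epsilon,K,\nu$, such that if $p\le c_1n$, then with probability at least $1-\epsilon$,
\[
c_1\min\{1,\theta_p\}\le\|\tilde P_p-P_p\|\le C_1\min\{1,\theta_p\}.
\]
\end{theorem}

Since $\|\tilde P_p-P_p\|\le1$, it follows at once from the next two theorems.

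\begin{theorem}[Upper bound]\label{thm:up}
Assume (A). For all $n$, $p$ and $t>0$,
\[
\P\big(\|\tilde P_p-P_p\|>t\big)\le CK\Big(\frac{\theta_p^2}{t^2}+\frac pn\Big).
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:low}
Assume (A) and (B). For each $\epsilon\in(0,1)$ there is $c=c(\epsilon,K,\nu)>0$ such that if $p\le cn$, then with probability at least $1-\epsilon$,
\[
\|\tilde P_p-P_p\|\ge c\min\{1,\theta_p\}.
\]
\end{theorem}

When the error is small, we can also identify its leading term.

\begin{theorem}[First-order expansion]\label{thm:lin}
Consider a sequence of models satisfying (A) with $K$ fixed, and suppose $\varphi:=\theta_p^2+p/n\to0$. Choose the sign of $\tilde u_p$ so that $\tilde u_p^\top u_p\ge0$. Then
\[
\Big\|\tilde u_p-u_p-\sum_{j\ne p}\frac{u_j^\top Eu_p}{\lambda_p-\lambda_j}\,u_j\Big\|=O_{\P}\big(\varphi^{1/4}\theta_p\big).
\]
\end{theorem}

\section{Perturbation of eigenspaces}

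For $p<d$, define
\[
\theta_{[p]}^2:=\frac1n\sum_{j>p}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2},\qquad q_p:=\sum_{i\le p}\frac{\lambda_p}{\lambda_i}\in[1,p],
\]
with $\theta_{[p]}=\infty$ if $\lambda_p=\lambda_{p+1}$.

\begin{theorem}[Upper bound]\label{thm:upPi}
Assume (A). For all $n$, $p<d$ and $t>0$,
\[
\P\big(\|\tilde\Pi_p-\Pi_p\|>t\big)\le CK\Big(\frac{q_p^2\theta_{[p]}^2}{t^2}+\frac pn\Big).
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lowPi}
Under the hypotheses of Theorem \ref{thm:low}, with probability at least $1-\epsilon$,
\[
\|\tilde\Pi_p-\Pi_p\|\ge c\min\{q_p^{-1/2},\theta_{[p]}\}.
\]
\end{theorem}

So the error has order $\min\{1,\theta_{[p]}\}$ whenever $q_p=O(1)$. This covers bounded $p$ with an arbitrary spectrum. It also covers growing $p$ when the eigenvalues decay geometrically. The matching eigenspace bounds in \cite[Section 3]{TV} assume that $\kappa_p$ and $\#\{j:\lambda_j\ge\lambda_p/2\}$ are bounded, which forces $p$ to be bounded.

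\section{Consistency theorems}\label{sec:cons}

The preceding upper and lower bounds give the following answer to Problem 2.

\begin{corollary}
Consider a sequence of models satisfying (A) and (B), with $K,\nu$ fixed and $p=o(n)$.
\begin{enumerate}
\item $\|\tilde P_p-P_p\|\to0$ in probability if and only if $\theta_p\to0$.
\item If $q_p=O(1)$, then $\|\tilde\Pi_p-\Pi_p\|\to0$ in probability if and only if $\theta_{[p]}\to0$.
\end{enumerate}
The sufficiency statements do not use (B).
\end{corollary}

For instance, if $\lambda_j=j^{-a}$ with $a>1$ fixed and $d>p$, then $\theta_p\asymp p/\sqrt n$. Among indices $p=o(n)$, the consistent eigenvectors are therefore exactly those with $p=o(\sqrt n)$.

\section{Remarks and open questions}\label{sec:rem}

\subsection{Upper bounds}
If $r,\kappa_p=O(1)$ and $\re+\lambda_p/\delta_{(p)}\ge4$, then $\min\{1,\theta_p\}$ has the order \eqref{old}; see Appendix \ref{app}. Theorem \ref{thm:main} thus recovers the three regimes of \cite{TV} and the rate of \cite[Theorem 3.1]{DLH}. The latter paper reduces $\tilde M$ to a block of bounded size by a Schur complement. It also contains limit theorems for that block, which we do not pursue.

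The results of Jirak and Wahl are expressed through the relative rank
\[
\mathbf r_p:=\sum_{j\ne p}\frac{\lambda_j}{|\lambda_j-\lambda_p|}+\frac{\lambda_p}{\delta_{(p)}}.
\]
They require $n\gtrsim\mathbf r_p^2$ in \cite{JW}, which allows forms of dependence that (A) excludes. For sub-Gaussian data, \cite{W1} requires $n\gtrsim\mathbf r_p\lambda_p/\delta_{(p)}$. This last quantity is always at least $n\theta_p^2$, and it can be much larger. In our two examples it has order $d^{3/2}$ and $p^2\log p$, while the true thresholds are $d\log d$ and $p^2$.

\subsection{Lower bounds}
For Gaussian data, Wahl \cite{W2} proved information-theoretic lower bounds on the expected loss, involving the same ratios $\lambda_i\lambda_j/(\lambda_i-\lambda_j)^2$. Theorem \ref{thm:low} concerns the sample eigenvector itself, and holds with high probability for non-Gaussian data.

Some condition like (B) is necessary. Take $d=2$, let $Y$ have independent random signs as coordinates, and let $u_1,u_2=(1,\pm1)/\sqrt2$. Then $\tilde M$ commutes with $M$. A rotated Rademacher example is also discussed in \cite{DLH}. For bounded $r$ and large $\re$, that paper needs non-degeneracy only for the closest pair of eigenvalues, and not at all for its consistency criterion.

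\subsection{Open questions}
Our eigenspace bounds do not match when $q_p\to\infty$. For $p\le cn$, we expect $\|\tilde\Pi_p-\Pi_p\|^2$ to have order
\[
\min\Big\{1,\ \theta_{[p]}^2+\frac1n\sum_{i\le p}\frac{\lambda_i\lambda_{p+1}}{(\lambda_i-\lambda_{p+1})^2}\Big\},
\]
but we have not proved this. We also leave open the range $cn<p\le n$.

\section{The general strategy}\label{sec:strat}

The difficulty is that $\tilde\lambda_p$ can move away from $\lambda_p$ by many times the gap while $\tilde u_p$ stays close to $u_p$. A contour around $\lambda_p$ then misses $\tilde\lambda_p$. We absorb this displacement by comparing $M$ with $\tilde M/\alpha$ for a suitable scalar $\alpha$.

\subsection{Parameters attached to a point}
Let $z$ be non-real, or positive and not an eigenvalue of $M$. Put
\[
G:=(z-M)^{-1},\quad D:=MG,\quad \Phi:=\frac{\|D\|_F^2}{n},\quad \alpha:=1+\frac{\tr D}{n},\quad \psi(z):=z\alpha(z).
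\]
The eigenvalues of $D$ are $D_j=\lambda_j/(z-\lambda_j)$. The function $\psi$ is the usual map from population spikes to sample spikes \cite{BaS}. Since $zD_j=\lambda_j+\lambda_j^2/(z-\lambda_j)$,
\begin{equation}\label{psi}
\psi(z)-\psi(z')=(z-z')\Big(1-\frac1n\tr D(z)D(z')\Big),\qquad \Big|\frac1n\tr D(z)D(z')\Big|\le\sqrt{\Phi(z)\Phi(z')} .
\end{equation}
Taking $z'=\bar z$ gives $\operatorname{Im}\psi(z)=(1-\Phi)\operatorname{Im}z$. If $z>0$, every negative $D_j$ satisfies $|D_j|\le D_j^2$, so $\alpha\ge1-\Phi$. In both cases $\Phi<1$ implies $\alpha\ne0$. We will also use the elementary inequality
\begin{equation}\label{elem}
\lambda_j^2\le2\lambda_p\lambda_j+\one_{\{j<p\}}(\lambda_j-\lambda_p)^2 .
\end{equation}

\subsection{The resolvent estimate}

\begin{theorem}\label{thm:res}
Assume (A), and let $z$ be as above with $K\Phi\le1/16$. Let $A,B$ be deterministic complex matrices with $d$ rows, and put
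\[
N(A,B):=n^{-1/2}\|M^{1/2}GA\|_F\,\|M^{1/2}GB\|_F .
\]
There is an event $\cG$ with $\P(\cG^c)\le CK\Phi$ on which $\tilde G:=(z-\tilde M/\alpha)^{-1}$ exists, and such that:
\begin{enumerate}
\item[(i)] $\E\big[\one_\cG\|A^\top(\tilde G-G)B\|_F^2\big]\le CK\,N(A,B)^2$;
\item[(ii)] $\E\big[\one_\cG\|A^\top(\tilde G-G-GEG)B\|_F\big]\le CK\sqrt\Phi\,N(A,B)$;
\item[(iii)] if $z>0$, then on $\cG$ we have $\#\{j:\tilde\lambda_j>\psi(z)\}=\#\{j:\lambda_j>z\}$.
\end{enumerate}
\end{theorem}

The proof replaces $M$ by the data one observation at a time. This martingale interpolation is due to Cheng and Montanari \cite{CM}. Cheng \cite{Ch} recently developed a deterministic path for it, for non-real or negative spectral parameters under a Hanson--Wright inequality. Following a spectral barrier through rank-one updates is the idea of \cite{BSS,SV}, and (iii) is a finite-sample form of the exact separation of Bai and Silverstein \cite{BS}. The new point is that smallness of $\Phi$ alone controls the interpolation, under (A) only, even for real $z$ inside a narrow spectral gap.

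\subsection{From resolvents to eigenvectors}
For the upper bound we take $z$ real and close to $\lambda_p$. Then $\tilde Gu_p$ is one step of inverse iteration, and it points nearly along $\tilde u_p$. For the lower bound we move $z$ vertically from $\lambda_p$ until $\Phi$ is small. This is possible even when $\theta_p$ is large. We then use the fact that $\tilde G$ commutes with $\tilde P_p$.

\section{Proof of the upper bounds}\label{sec:up}

\subsection{Inverse iteration}\label{sec:inv}
Write $u=u_p$, $\theta=\theta_p$, $Q=I-P_p$ and $\varphi=\theta^2+p/n$. Assume $\theta<\infty$ and put $\delta:=\min\{\delta_{(p)},\lambda_p\}$. If $\delta<\lambda_p/2$, the nearest eigenvalue contributes at least $\lambda_p^2/(2n\delta^2)$ to $\theta^2$. Hence in all cases $\lambda_p^2/(n\delta^2)\le4\varphi$.

For real $h$ with $0<|h|\le\delta/2$ and $j\ne p$, we have $|\lambda_p+h-\lambda_j|\ge|\lambda_p-\lambda_j|/2$. By \eqref{elem},
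\begin{equation}\label{Phi}
\Phi(\lambda_p+h)\le\frac{\lambda_p^2}{nh^2}+8\varphi\le\frac{6\varphi\delta^2}{h^2}.
\end{equation}
Fix $0<\tau\le1/32$, and suppose $K\varphi\le\tau^2/96$. Set
\[
h:=\tau\delta,\qquad z:=\lambda_p+h,\qquad z_\pm:=\lambda_p\pm\delta/2 .
\]
By \eqref{Phi}, $K\Phi\le1/16$ at these three points. Apply Theorem \ref{thm:res} at $z_\pm$, and at $z$ with $(A,B)=(u,u)$ and $(Q,u)$. Let $\cG$ be the intersection of the four events, so that $\P(\cG^c)\le CK\varphi/\tau^2$. Below, $G$, $\tilde G$, $\Phi$ and $\alpha$ refer to the point $z$.

The terms $D_j$ with $j<p$ are negative, and $D_p/n\le\sqrt{\Phi/n}\le1/4$. Therefore
\[
0<\alpha\le\frac54+\frac2n\sum_{j>p}\frac{\lambda_j}{\lambda_p-\lambda_j}\le\frac54+2\theta^2\le\frac32 .
\]
On $\cG$, part (iii) gives $\tilde\lambda_j>\psi(z_+)$ for $j<p$ and $\tilde\lambda_j<\psi(z_-)$ for $j>p$. By \eqref{psi}, both $\psi(z_+)-\psi(z)$ and $\psi(z)-\psi(z_-)$ are at least $\frac{15}{16}\cdot\frac{15}{32}\delta$. Since $\tilde G=\alpha(\psi(z)-\tilde M)^{-1}$, we obtain
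\[
\|\tilde G(I-\tilde P_p)\|\le4/\delta\quad\text{on }\cG .
\]
Put $s:=\|\tilde P_p-P_p\|=\|(I-\tilde P_p)u\|$, and write
\[
y:=h\tilde Gu=\beta u+w,\qquad w\perp u .
\]
As $\tilde G$ commutes with $\tilde P_p$, on $\cG$ we have
\begin{equation}\label{inv}
\|(I-\tilde P_p)y\|\le4\tau s .
\end{equation}
Since $hGu=u$, we have $\beta-1=hu^\top(\tilde G-G)u$ and $w=hQ(\tilde G-G)u$. Moreover,
\[
hN(u,u)=\frac{\lambda_p}{h\sqrt n}\le\sqrt\Phi,\qquad hN(Q,u)=\Big(\frac1n\sum_{j\ne p}\frac{\lambda_p\lambda_j}{(z-\lambda_j)^2}\Big)^{1/2}\le2\theta .
\]
Part (i) now yields
\begin{equation}\label{bw}
\E\big[\one_\cG(\beta-1)^2\big]\le CK\varphi/\tau^2,\qquad \E\big[\one_\cG\|w\|^2\big]\le CK\theta^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:up}}
We may assume $t\le1$, so that $\varphi\le\theta^2/t^2+p/n$. Take $\tau=1/32$. If $K\varphi>\tau^2/96$, the claim is trivial for $C$ large. Otherwise \eqref{inv} gives $|\beta|s\le s/8+\|w\|$ on $\cG$. If also $|\beta-1|\le1/2$, then $s\le3\|w\|$. By \eqref{bw} and Markov's inequality,
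\[
\P(s>t)\le\P(\cG^c)+\P(\cG,\ |\beta-1|>1/2)+\P(\cG,\ \|w\|>t/3)\le CK\varphi+CK\theta^2/t^2 .
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:lin}}
Take $\tau=\varphi^{1/4}$. The conditions of Subsection \ref{sec:inv} eventually hold, and $\Phi\le6\tau^2$, $\theta\le\tau^2$ and $\P(\cG)\to1$. Let $v$ be the sum over $j\ne p$ in the statement. By (A), $\E\|v\|^2\le K\theta^2$.

Part (ii) gives $\|w-QGEu\|=O_\P(\tau\theta)$. The $u_j$-coordinate of $QGEu$ is that of $v$ multiplied by $(\lambda_p-\lambda_j)/(z-\lambda_j)$, and this factor is within $2\tau$ of $1$. Hence $\|w-v\|=O_\P(\tau\theta)$.

Theorem \ref{thm:up} gives $s=O_\P(\theta)$. Applying $Q$ to $y-(y^\top\tilde u_p)\tilde u_p$ and using \eqref{inv}, we get
\[
\|w-(y^\top\tilde u_p)Q\tilde u_p\|=O_\P(\tau\theta).
\]
By \eqref{bw}, $y^\top\tilde u_p=\beta\sqrt{1-s^2}+w^\top\tilde u_p=1+O_\P(\tau)$. As $\|Q\tilde u_p\|=s$, it follows that $\|Q\tilde u_p-v\|=O_\P(\tau\theta)$. Finally, $\|P_p\tilde u_p-u\|=1-\sqrt{1-s^2}=O_\P(\theta^2)$. \qed

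\subsection{Proof of Theorem \ref{thm:upPi}}
Write $q=q_p$ and $\theta=\theta_{[p]}$. We may assume that $t\le1$, and that $K(q^2\theta^2+p/n)$ is below a small universal constant.

If $\lambda_{p+1}=0$, take $z=\lambda_p/2$, for which $\Phi\le4p/n$. By (iii), $\tilde M$ has rank at least $p$ outside an event of probability $CKp/n$. Its range lies in that of $M$, so in that case $\tilde\Pi_p=\Pi_p$.

Now let $\lambda_p>\lambda_{p+1}>0$, and take $z:=\sqrt{\lambda_p\lambda_{p+1}}$. Since $1-\sqrt x\ge(1-x)/2$ on $[0,1]$,
\[
1-\frac{\lambda_j}z\ge\frac12\Big(1-\frac{\lambda_j}{\lambda_p}\Big)\quad(j>p),\qquad 1-\frac z{\lambda_i}\ge\frac12\Big(1-\frac{\lambda_{p+1}}{\lambda_p}\Big)\quad(i\le p).
\]
Consequently
\[
\Sigma:=\frac1n\sum_{m=1}^d\frac{\lambda_{p+1}\lambda_m}{(z-\lambda_m)^2}\le4\theta^2+\frac{4q}n\cdot\frac{\lambda_p\lambda_{p+1}}{(\lambda_p-\lambda_{p+1})^2}\le8q\theta^2 .
\]
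If $\lambda_m\le4\lambda_{p+1}$, then $D_m^2\le4\lambda_{p+1}\lambda_m/(z-\lambda_m)^2$. Otherwise $m\le p$ and $z\le\lambda_m/2$, so $D_m^2\le4$. Thus $\Phi\le4\Sigma+4p/n$, and Theorem \ref{thm:res} applies.

Take $A=I$, and let $B$ have the columns $z(1-z/\lambda_i)u_i$ for $i\le p$. Then
\[
\|M^{1/2}GB\|_F^2=\sum_{i\le p}\frac{z^2}{\lambda_i}=q\lambda_{p+1},\qquad N(I,B)^2=q\Sigma\le8q^2\theta^2 .
\]
Let $\tilde Q:=I-\tilde\Pi_p$. On $\cG$, part (iii) shows that $0\le\tilde\lambda_j/\alpha<z$ for $j>p$. Hence $\tilde G\succeq1/z$ on the range of $\tilde Q$. For $i\le p$, therefore,
\[
\|(\tilde G-G)u_i\|\ge\Big\|\Big(\tilde G+\frac1{\lambda_i-z}\Big)\tilde Qu_i\Big\|\ge\Big(\frac1z+\frac1{\lambda_i-z}\Big)\|\tilde Qu_i\|=\frac{\|\tilde Qu_i\|}{z(1-z/\lambda_i)} .
\]
The projections $\tilde\Pi_p$ and $\Pi_p$ have equal rank, so on $\cG$,
\[
\|\tilde\Pi_p-\Pi_p\|=\|\tilde Q\Pi_p\|\le\|\tilde Q\Pi_p\|_F\le\|(\tilde G-G)B\|_F .
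\]
Part (i) and Markov's inequality complete the proof. \qed

\section{Proof of the lower bounds}\label{sec:low}

We prove Theorems \ref{thm:low} and \ref{thm:lowPi} together. Let $S=\{p\}$ for the first and $S=\{1,\dots,p\}$ for the second. Put $u=u_p$, and
\[
\Pi:=\sum_{i\in S}P_i,\quad \tilde\Pi:=\sum_{i\in S}\tilde P_i,\quad Q:=I-\Pi,\quad q:=\sum_{i\in S}\frac{\lambda_p}{\lambda_i},\quad \theta^2:=\frac1n\sum_{j\notin S}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2}.
\]
We must show that $\|\tilde\Pi-\Pi\|\ge c\min\{q^{-1/2},\theta\}$ with probability at least $1-\epsilon$. We may assume $\theta>0$. Write $X_k=M^{1/2}Y_k$, and set
\[
\omega:=\frac1n\sum_{j>p}\lambda_j,\qquad b:=\frac{20K}\epsilon .
\]

\subsection{The case $\omega\ge b\lambda_p$}
Let $M_>:=\sum_{j>p}\lambda_jP_j$, and let $T$ be the $n\times n$ matrix with entries $Y_k^\top M_>Y_l/n$. By (A) for the diagonal entries and independence for the others,
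\[
\E\|T-\omega I\|_F^2\le\frac{nK+n(n-1)}{n^2}\|M_>\|_F^2\le2Kn\omega\lambda_p .
\]
The Gram matrix $(X_k^\top X_l/n)$ dominates $T$ and has the same nonzero eigenvalues as $\tilde M$. If $\tilde\lambda_p<\omega/2$, then $T$ has at least $n-p+1\ge n/2$ eigenvalues below $\omega/2$. This forces $\|T-\omega I\|_F^2\ge n\omega^2/8$, which has probability at most $16K/b$. Also, $\P(u^\top\tilde Mu>\omega/4)\le4/b$.

With probability at least $1-\epsilon$ neither event occurs. Then
\[
u^\top\tilde\Pi u\le u^\top\tilde Mu/\tilde\lambda_p\le1/2,
\]
and so $\|\tilde\Pi-\Pi\|\ge\|(I-\tilde\Pi)u\|\ge1/\sqrt2$.

From now on we assume $\omega<b\lambda_p$.

\subsection{Choice of the point $z$}
Let $0<\phi\le1/(16K)$ be a constant to be fixed below, and assume $p/n\le\phi/64$. The function $\eta\mapsto\Phi(\lambda_p+\mathbf i\eta)$ decreases continuously from $\infty$ to $0$ on $(0,\infty)$. Choose $z=\lambda_p+\mathbf i\eta$ with $\Phi(z)=\phi$, and put
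\[
\sigma^2:=\frac1n\sum_{j\notin S}\frac{\lambda_p\lambda_j}{(\lambda_p-\lambda_j)^2+\eta^2}.
\]
We claim that
\begin{equation}\label{sig}
\sigma^2\ge\min\Big\{\frac{\theta^2}2,\frac\phi{64q}\Big\},\qquad|\alpha|\le4b .
\end{equation}

For $i\in S$, we have $|D_i|^2\le4$ if $\lambda_i\ge2\lambda_p$, and $|D_i|^2\le8(\lambda_p/\lambda_i)\lambda_p^2/\eta^2$ otherwise. Using \eqref{elem} for $j\notin S$, we get
\[
\phi\le\frac{8q\lambda_p^2}{n\eta^2}+\frac{4p}n+2\sigma^2 .
\]
If $\sigma^2\ge\phi/8$, the first claim holds. Otherwise $\lambda_p^2/(n\eta^2)\ge\phi/(16q)$. Since $q\le p\le n\phi/64$, this gives $\eta\le\lambda_p/2$. If $|\lambda_j-\lambda_p|\ge\eta$ for all $j\notin S$, then $\sigma^2\ge\theta^2/2$. If not, some $j\notin S$ has $|\lambda_j-\lambda_p|<\eta$, and hence $\lambda_j\ge\lambda_p/2$. Its term alone gives $\sigma^2\ge\lambda_p^2/(4n\eta^2)\ge\phi/(64q)$.

For the second claim, the indices with $\lambda_j\le\lambda_p/2$ satisfy $|D_j|\le2\lambda_j/\lambda_p$. They contribute at most $2b$ to $\frac1n\sum_j|D_j|$. There are at most $p+2bn\le3bn$ other indices, and by Cauchy--Schwarz they contribute at most $\sqrt{3b\phi}\le b$. Thus $|\alpha|\le1+3b\le4b$.

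\subsection{A commutator bound}
We have $\|\tilde G\|\le|\alpha|/\operatorname{Im}\psi(z)\le8b/\eta$. Since $\tilde G$ commutes with $\tilde\Pi$,
\[
Q\tilde Gu=Q(\tilde G\Pi-\Pi\tilde G)u=Q\big(\tilde G(\Pi-\tilde\Pi)-(\Pi-\tilde\Pi)\tilde G\big)u .
\]
Therefore
\begin{equation}\label{comm}
\|\tilde\Pi-\Pi\|\ge\frac{\eta\|Q\tilde Gu\|}{16b}.
\end{equation}
Apply Theorem \ref{thm:res} with $(A,B)=(Q,u)$. Here $QGu=0$ and $\eta N(Q,u)=\sigma$, so
\begin{equation}\label{rem}
\E\big[\one_\cG\,\eta\|Q\tilde Gu-QGEGu\|\big]\le CK\sqrt\phi\,\sigma .
\end{equation}
The main term satisfies
\[
\eta^2\|QGEGu\|^2=\sigma^2\sum_{j\notin S}\pi_jZ_j^2,\qquad Z_j:=\frac1{\sqrt n}\sum_{k=1}^n(u_j^\top Y_k)(u^\top Y_k),
\]
where the weights $\pi_j\ge0$ are deterministic and sum to $1$.

\subsection{Anti-concentration and conclusion}
We use the Kolmogorov--Rogozin inequality \cite{Rog} in the following form. Suppose $\zeta_1,\dots,\zeta_n$ are independent copies of $\zeta$, and $\P(|\zeta-a|>\ell_0)\ge\pi>0$ for all real $a$. Then for $\ell\ge\ell_0>0$,
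\[
\P\Big(\Big|\sum_k\zeta_k\Big|\le\ell\Big)\le\frac{C\ell}{\ell_0\sqrt{n\pi}} .
\]
Take $\zeta=(u_j^\top Y)(u^\top Y)$. It is centered, and $\nu^2\le(\E|\zeta|)^2\le\E\zeta^2\le K$. For real $a$, the number $m:=\E|\zeta-a|$ satisfies $m\ge\max\{|a|,\nu-|a|\}\ge\nu/2$. The Paley--Zygmund inequality gives
\[
\P(|\zeta-a|>\nu/4)\ge\frac{m^2}{4(K+m^2)}\ge\frac{\nu^2}{20K}.
\]
Hence $\P(|Z_j|\le\gamma)\le C\gamma\sqrt K/\nu^2$ whenever $\gamma\sqrt n\ge\nu/4$.

If $\sum_j\pi_jZ_j^2\le\gamma^2/2$, then $\sum_j\pi_j\one_{\{|Z_j|\le\gamma\}}\ge1/2$. By Markov's inequality, this has probability at most $C\gamma\sqrt K/\nu^2$.

We now fix the constants. First choose $\gamma=\gamma(\epsilon,K,\nu)$ so that this probability is at most $\epsilon/2$. Next choose $\phi$ so small that, by \eqref{rem}, with probability at least $1-\epsilon/2$ the event $\cG$ holds and
\[
\eta\|Q\tilde Gu-QGEGu\|\le\gamma\sigma/5 .
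\]
Finally choose $c$ so small that $p\le cn$ implies $p/n\le\phi/64$ and $\gamma\sqrt n\ge\nu/4$. With probability at least $1-\epsilon$, we then have $\eta\|Q\tilde Gu\|\ge(1/\sqrt2-1/5)\gamma\sigma\ge\gamma\sigma/2$. After decreasing $c$ if necessary, \eqref{comm} and \eqref{sig} prove both theorems. \qed

\section{Proof of the resolvent estimate}\label{sec:res}

Put $\Xi_k:=Y_kY_k^\top-I$ and $W:=\frac1n\sum_k\Xi_k$, so that $E=M^{1/2}WM^{1/2}$. Let $\E_k$ denote conditional expectation given $Y_1,\dots,Y_k$.

By symmetrizing and separating real and imaginary parts, (A) gives $\E|Y^\top JY-\tr J|^2\le K\|J\|_F^2$ for every complex matrix $J$. Apply this to rank-one matrices and sum over columns. For complex matrices $L,L'$ with $d$ rows, we get
\begin{equation}\label{quad}
\E\|L^\top\Xi_kL'\|_F^2\le K\|L\|_F^2\|L'\|_F^2,\qquad \E\|L^\top Y_kY_k^\top L'\|_F^2\le4K\|L\|_F^2\|L'\|_F^2 .
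\end{equation}
Set $A_0:=M^{1/2}GA$, $B_0:=M^{1/2}GB$ and $\rho:=\|D\|_F=\sqrt{n\Phi}$. Note that $\rho\le n/4$.

\subsection{A stopped recursion}
We define complex symmetric matrices $F_0=0,F_1,\dots,F_n$, where $F_k$ depends only on $Y_1,\dots,Y_k$. Write
\[
\Omega_k:=I+DF_k,\qquad R_k:=\Omega_kD=D\Omega_k^\top .
\]
Call $F_k$ \emph{regular} if
\[
\|\Omega_kL\|_F\le2\|L\|_F\ \text{ for }L\in\{D,A_0,B_0\},\qquad\text{and}\qquad|\tr(R_k-D)|\le\rho .
\]
Let $\chi_k=1$ if $F_{k-1}$ is regular and all steps before $k$ succeeded, in the sense defined next. Let $\chi_k=0$ otherwise. Thus $\chi_1=1$, and $\chi_k$ depends only on $Y_1,\dots,Y_{k-1}$.

If $\chi_k=1$, then $\|R_{k-1}\|_F\le2\rho\le n/2$, and we can define
\[
\Gamma_k:=(I+R_{k-1}/n)^{-1},\qquad \xi_k:=\frac{Y_k^\top\Gamma_kR_{k-1}Y_k-\tr D}{n}.
\]
Step $k$ \emph{succeeds} if $\chi_k=1$ and $|\xi_k|\le1/2$. In that case put
\[
V_k:=\frac1n\Big(\frac{\Gamma_kY_kY_k^\top\Gamma_k}{1-\xi_k}-\Gamma_k\Big),
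\]
and otherwise put $V_k:=0$. Finally, let
\[
F_k:=F_{k-1}+\Omega_{k-1}^\top V_k\Omega_{k-1}.
\]
We take $\cG$ to be the event that all $n$ steps succeed.

The recursion computes the inverses of the matrices
\[
H_k:=z-\frac{n-k}nM-\frac1{\alpha n}\sum_{l\le k}X_lX_l^\top,
\]
which lead from $H_0=z-M$ to $H_n=z-\tilde M/\alpha$.

\begin{lemma}\label{lem:alg}
On $\cG$, each $H_k$ is invertible, and $H_k^{-1}=G+GM^{1/2}F_kM^{1/2}G$. If $z>0$, all the $H_k$ have the same number of negative eigenvalues.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Write $H=H_{k-1}$, $R=R_{k-1}$ and $\Gamma=\Gamma_k$. The induction hypothesis gives
\[
M^{1/2}H^{-1}=\Omega_{k-1}M^{1/2}G,\qquad M^{1/2}H^{-1}M^{1/2}=R .
\]
By the Woodbury identity, $H':=H+M/n$ has inverse $H^{-1}-\frac1nH^{-1}M^{1/2}\Gamma M^{1/2}H^{-1}$. Hence $M^{1/2}H'^{-1}=\Gamma M^{1/2}H^{-1}$.

Now $H_k=H'-X_kX_k^\top/(\alpha n)$. Since $\alpha n=n+\tr D$,
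\[
\alpha n-X_k^\top H'^{-1}X_k=\alpha n-Y_k^\top\Gamma RY_k=n(1-\xi_k)\ne0 .
\]
The Sherman--Morrison formula gives $H_k^{-1}=H^{-1}+H^{-1}M^{1/2}V_kM^{1/2}H^{-1}$. This is the asserted formula.

Let $z>0$. Then all the matrices are real symmetric and $\alpha>0$. For $s\in[0,1]$,
\[
\det(H+sM/n)=\det H\,\det(I+sR/n)\ne0 .
\]
The ratio $\det\big(H'-sX_kX_k^\top/(\alpha n)\big)/\det H'$ is affine in $s$. It equals $1$ at $s=0$ and $(1-\xi_k)/\alpha>0$ at $s=1$. So $H_{k-1}$ and $H_k$ are joined by a path of invertible symmetric matrices, along which no eigenvalue changes sign.
\end{proof}

The lemma shows that $\tilde G$ exists on $\cG$, and it proves (iii).

\subsection{Estimates for one step}

\begin{lemma}\label{lem:step}
Put $\Delta_k:=nV_k-\chi_k\Xi_k$. Let $L,L'$ depend only on $Y_1,\dots,Y_{k-1}$, and write $\ell:=\|L\|_F\|L'\|_F$. On $\{\chi_k=1\}$,
\begin{gather*}
\E_{k-1}|\xi_k|^2\le\frac{25K\rho^2}{n^2},\qquad \E_{k-1}\|L^\top V_kL'\|_F^2\le\frac{CK\ell^2}{n^2},\\
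\E_{k-1}\|L^\top\Delta_kL'\|_F\le\frac{CK\rho\,\ell}n,\qquad \|\E_{k-1}L^\top V_kL'\|_F\le\frac{CK\rho\,\ell}{n^2}.
\end{gather*}
On $\{\chi_k=0\}$, we have $V_k=\Delta_k=0$.
\end{lemma}

\begin{proof}
Suppose $\chi_k=1$, and drop the indices. We have $\|\Gamma\|\le2$, $\|\Gamma-I\|\le4\rho/n$ and $\|\Gamma R\|_F\le4\rho$. Since $\Gamma R=R-\Gamma R^2/n$,
\[
|\tr(\Gamma R-D)|\le\rho+8\rho^2/n\le3\rho .
\]
Thus $n^2\E_{k-1}|\xi|^2\le16K\rho^2+9\rho^2$, which gives the first bound.

Let $g:=(1-\xi)^{-1}$ if $|\xi|\le1/2$, and $g:=0$ otherwise. Then $|g|\le2$, $|g-1|\le2|\xi|$, and
\[
nV=g\,\Gamma YY^\top\Gamma-\one_{\{|\xi|\le1/2\}}\Gamma .
\]
The second bound follows from this and \eqref{quad}. For the third, write
\[
\Delta=(g-1)\Gamma YY^\top\Gamma+(\Gamma-I)YY^\top\Gamma+YY^\top(\Gamma-I)+\one_{\{|\xi|>1/2\}}\Gamma+(I-\Gamma).
\]
Multiply by $L^\top$ and $L'$, and take the conditional mean of the norm of each term. The first term gives at most $CK\rho\ell/n$, by Cauchy--Schwarz, \eqref{quad} and the bound on $\xi$. The fourth gives at most $C\sqrt K\rho\ell/n$, because the indicator is at most $2|\xi|$. The other three give at most $C\sqrt K\rho\ell/n$, by \eqref{quad} and $\|\Gamma-I\|\le4\rho/n$.

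The last bound follows from the third, since $\E_{k-1}\Xi_k=0$.
\end{proof}

\subsection{Summing the steps}
Let $a_1,\dots,a_n$ be adapted random matrices with $\E\|a_k\|_F^2\le v^2$ and $\|\E_{k-1}a_k\|_F\le m$ almost surely. Doob's inequality, applied to the centered sum, gives
\begin{equation}\label{doob}
\E\max_{k\le n}\Big\|\sum_{l\le k}a_l\Big\|_F^2\le8nv^2+2n^2m^2 .
\end{equation}
We apply this three times. Each time we use Lemma \ref{lem:step}, the regularity of $F_{k-1}$ on $\{\chi_k=1\}$, and $K\Phi\le1$.

First, let $L\in\{D,A_0,B_0\}$. The increments of $\Omega_kL$ are $R_{k-1}V_k\Omega_{k-1}L$. We can take $v=C\sqrt K\rho\|L\|_F/n$ and $m=CK\rho^2\|L\|_F/n^2$, which gives
\begin{equation}\label{Om}
\E\max_k\|(\Omega_k-I)L\|_F^2\le CK\Phi\|L\|_F^2 .
\end{equation}

Second, the increments of $\tr R_k$ are $\tr(R_{k-1}V_kR_{k-1})=\sum_ix_i^\top V_kx_i$, where the $x_i$ are the columns of $R_{k-1}$. Apply Lemma \ref{lem:step} to each column, and sum by the triangle inequality. We can take $v=C\sqrt K\rho^2/n$ and $m=CK\rho^3/n^2$, which gives
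\begin{equation}\label{trace}
\E\max_k|\tr(R_k-D)|^2\le CK\Phi\rho^2 .
\end{equation}

Third, the increments of $A_0^\top F_kB_0$ are $(\Omega_{k-1}A_0)^\top V_k\Omega_{k-1}B_0$. Write $N=N(A,B)$, so that $\|A_0\|_F\|B_0\|_F=\sqrt n\,N$. We can take $v=C\sqrt{K/n}\,N$ and $m=CK\sqrt\Phi\,N/n$, which gives
\begin{equation}\label{second}
\E\|A_0^\top F_nB_0\|_F^2\le CKN^2 .
\end{equation}

\subsection{Putting the estimates together}
If $\cG$ fails, then either some $F_k$ is not regular, or $\chi_k=1$ and $|\xi_k|>1/2$ for some $k$. By \eqref{Om}, \eqref{trace} and Markov's inequality, the first event has probability at most $CK\Phi$. By Lemma \ref{lem:step}, the second has probability at most $n\cdot100K\rho^2/n^2=100K\Phi$. Hence $\P(\cG^c)\le CK\Phi$.

On $\cG$, Lemma \ref{lem:alg} gives $A^\top(\tilde G-G)B=A_0^\top F_nB_0$. So \eqref{second} proves (i).

Also on $\cG$, we have $A^\top(\tilde G-G-GEG)B=A_0^\top(F_n-W)B_0=T_1+T_2$, where
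\begin{align*}
T_1&:=\frac1n\sum_k\chi_k\Big[\big((\Omega_{k-1}-I)A_0\big)^\top\Xi_k\Omega_{k-1}B_0+A_0^\top\Xi_k(\Omega_{k-1}-I)B_0\Big],\\
T_2&:=\frac1n\sum_k(\Omega_{k-1}A_0)^\top\Delta_k\Omega_{k-1}B_0 .
\end{align*}
Both sums are defined on the whole probability space. The terms of $T_1$ are martingale differences. By \eqref{quad}, regularity and \eqref{Om},
\[
\E\|T_1\|_F^2\le\frac{CK^2\Phi}n\|A_0\|_F^2\|B_0\|_F^2=CK^2\Phi N^2 .
\]
By Lemma \ref{lem:step},
\[
\E\|T_2\|_F\le\frac{CK\rho}n\|A_0\|_F\|B_0\|_F=CK\sqrt\Phi\,N .
\]
This proves (ii), and completes the proof of Theorem \ref{thm:res}. \qed

\appendix
\section{The hypotheses and the earlier rate}\label{app}

\noindent{\bf Condition (A).} Suppose the coordinates $y_i$ of $Y$ are $4$-wise independent, with mean $0$, variance $1$ and $\E y_i^4\le m_4$. For symmetric $A$,
\[
\Var(Y^\top AY)=2\sum_{i\ne j}A_{ij}^2+\sum_i(\E y_i^4-1)A_{ii}^2 .
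\]
So (A) holds with $K=\max\{2,m_4\}$.

\smallskip
\noindent{\bf Condition (B).} Let $\zeta=(u_p^\top Y)(u_j^\top Y)$ with $j\ne p$. For Gaussian $Y$ we have $\E|\zeta|=2/\pi$. In general, H\"older's inequality gives
\[
\E|\zeta|\ge(\E\zeta^2)^{3/2}(\E\zeta^4)^{-1/2}.
\]
In the model of \cite{TV}, the $y_i$ are $8$-wise independent and uniformly sub-Gaussian. The eighth moments of unit linear forms then agree with those in the independent case, so $\E\zeta^4$ is bounded. If $\E y_i^4\ge1+2c$ for all $i$, where $0<c\le1$, then $\E\zeta^2\ge c$ by \cite[Lemma 2.1]{TV}. Thus (B) holds.

\smallskip
\noindent{\bf The rate \eqref{old}.} Splitting the sum according to whether $|\lambda_j-\lambda_p|<\lambda_p/2$ gives
\[
n\theta_p^2\le\frac{3r\lambda_p^2}{2\delta_{(p)}^2}+4\kappa_p\re .
\]
Conversely, $|\lambda_p-\lambda_j|\le\lambda_1$ gives $n\theta_p^2\ge(\re-1)/\kappa_p$. If $\delta_{(p)}\le\lambda_p/2$, the nearest eigenvalue gives $n\theta_p^2\ge\lambda_p^2/(2\delta_{(p)}^2)$. Therefore $n\theta_p^2\asymp\re+(\lambda_p/\delta_{(p)})^2$ whenever $r,\kappa_p=O(1)$ and $\re+\lambda_p/\delta_{(p)}\ge4$.

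\end{document}
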